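\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Stable Cones in Almost Linear Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The seedless cone algorithm requires all stable cones of an event. The Les
Houches procedure finds them by testing $2^N-1$ subsets of the $N$ particles,
and SISCone reduced the time to order $N^2\ln N$. We give an exact,
deterministic search whose mean running time is $O(N\ln^4N)$ when the event
consists of a fixed number of arbitrary hard particles and a random soft
background with a bounded spectrum. On any event the time is $O(N^2\ln N)$.
Some events have $(N+1)^2/4$ stable cones, so the worst case can be improved
by at most a logarithm. The split/merge step is not changed.
\end{abstract}

\section{Introduction}
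\label{sec:intro}

A cone is stable if the total momentum of the particles inside it points along
its axis. Cone algorithms build their jets from such cones. A search that
starts from seeds can miss some of them, and an arbitrarily soft particle can
then change the result. The infrared safe remedy is to find all stable cones.

In the 1999 Les Houches report, Catani and Zeppenfeld~\cite{LH} did this by
testing every non-empty subset of the $N$ partons (see also
Ref.~\cite{RunII}). This takes a time of order $N2^N$. Salam and
Soyez~\cite{SIS} observed that a circle can enclose only $O(N^2)$ different
subsets, and their SISCone algorithm visits them in a time $O(N^2\ln N)$. To
our knowledge this is still the best bound. The later variant of
Ref.~\cite{Wein} is aimed at small $N$. The related problem of placing a disc
so as to cover the most points can be solved in a time $O(N^2)$~\cite{disc}.
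Any method which visits all enclosures is quadratic, although Ref.~\cite{SIS}
estimates that typically only $O(N)$ of them are stable. We show that almost
all the others can be excluded without being visited.

We take massless particles in an acceptance $\Omega=\{(y,\phi):|y|\le Y\}$ and
a cone radius $R<\min(Y,\pi/2)$. Both $R$ and $Y$ are fixed. Time is the number
of exact operations on real numbers (arithmetic, comparisons, elementary
functions and integer parts).

Large multiplicities are due mainly to pile-up and to the underlying event.
Mean running times therefore refer to the following model. There are $H$
{\em hard} particles, with arbitrary fixed momenta, and $M=N-H$ {\em soft}
particles. The soft transverse momenta are also fixed, and $\Lambda\ge1$ is the
ratio of the largest one to the median. The soft positions are independent,
with a probability density $\rho$ on $\Omega$ which is bounded below by a
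constant $\rho_->0$ and is piecewise analytic. By this we mean that $\Omega$ is
a finite union of closed rectangles, inside each of which $\rho$ agrees with a
function analytic in a neighbourhood of the rectangle. This covers a flat
plateau as well as a rapidity profile with azimuthal flow harmonics.

Our results are the following.
\begin{itemize}
\item[(A)] {\em For every event, the algorithm of Sect.~\ref{sec:alg} returns
exactly the axes and 4-momenta of the stable cones, in a time $O(N^2\ln N)$.
For every odd $N$ there is an event with at least $(N+1)^2/4$ stable cones.}
\item[(B)] {\em In the above model the mean running time of the same algorithm
is}
\begin{equation}
O\!\left(\Lambda^2\,(1+H)\,N\ln^4N\right),
\label{main}
\end{equation}
{\em with a constant which depends only on $R$, $Y$ and $\rho$.}
\end{itemize}
The algorithm has no seed threshold, and it knows neither $\rho$ nor which
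particles are hard. For bounded $H$ and $\Lambda$, Eq.~(\ref{main}) is optimal
up to logarithms, since the event has to be read. For an exponentially falling
spectrum $\Lambda$ is typically of order $\ln N$.

A rough argument explains the gain. Consider the cone axes in a box of size
$s$. The momentum transverse to the axis has two components, which fluctuate by
$\sqrt N$ from event to event and vary by $\sqrt{Ns}$ across the box. Both can
vanish in the box only with a probability of order $s$. Thus about $1/s$ boxes
matter, and in each of them about $Ns$ particles enter or leave the cone. This
suggests a cost $N$ at each scale. An exact algorithm, however, may not assume
that the variation is $\sqrt{Ns}$, and the obvious rigorous bound is $Ns$. The
main step below certifies an accuracy $\sqrt{Ns}$ over the whole box in a time
$Ns$, up to logarithms.

Two of the ingredients are borrowed. Subdividing a parameter space, with
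shrinking lists and a rejection test, is a branch-and-bound method used in
pattern recognition~\cite{Breuel}. The grouping of particles in
Sect.~\ref{sec:bundles} adapts the idea of the fast discrete Radon
transform~\cite{Radon} to circles.

We prove (A) in Sects.~\ref{sec:alg} and \ref{sec:worst}, and (B) in
Sect.~\ref{sec:mean}. Section~\ref{sec:kt} contains a short companion result
for the $k_T$ family of algorithms.

\section{The stable cone search}
\label{sec:alg}

Particle $i$ has position $x_i=(y_i,\phi_i)$ and transverse momentum $p_i>0$.
Coincident particles are merged beforehand. We write $|x-a|$ for the distance
on the $(y,\phi)$ cylinder, and $\|\cdot\|$ for the larger of the moduli of the
two components of a vector. The content of the cone with axis $a=(y,\phi)$ is
$C(a)=\{i:|x_i-a|<R\}$.

We use 4-momentum recombination. Let $u(y,\phi)=(\sinh y,\sin\phi)$. For a set
$S$ of particles with total momentum $(E,P_x,P_y,P_z)$, define
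\begin{equation}
F_S(a)=\sum_{i\in S}p_i\,u(x_i-a)
=\left(P_z\cosh y-E\sinh y,\;P_y\cos\phi-P_x\sin\phi\right).
\label{F}
\end{equation}
The first component vanishes when $y$ is the rapidity of $S$. If $S=C(a)$ is
not empty, then $\sum_{i\in S}p_i\cos(\phi_i-\phi)>0$, so the second component
vanishes precisely when $\phi$ is the azimuth of $S$. Hence $a$ is the axis of
a stable cone if and only if
\begin{equation}
C(a)\neq\emptyset\,,\qquad F_{C(a)}(a)=0\,.
\label{stable}
\end{equation}
Such an axis lies in $\Omega$, because $\tanh y$ is a weighted mean of the
$\tanh y_i$. The corresponding sets $C(a)$ are the protojets of the
parton-level algorithm of Ref.~\cite{LH}.

\subsection{Boxes}

Tile $\Omega$ with a fixed number of congruent closed rectangles of diameter
$s_0\le R/2$. Cut each into four equal quarters, and repeat. We call all these
rectangles {\em boxes}. A box $B$ with centre $b$ and diameter $s$ has an
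inside set and a list,
\begin{equation}
I(B)=\{i:|x_i-b|<R-s\}\,,\qquad
L(B)=\{i:R-s\le|x_i-b|\le R+s\}\,.
\end{equation}
For every $a\in B$ we have $I(B)\subseteq C(a)\subseteq I(B)\cup L(B)$. Of
$I(B)$ we store only the total 4-momentum.

A quarter $B'$ of $B$ has its centre at a distance $s/4$ from $b$. Therefore
$L(B')\subseteq L(B)$ and $I(B)\subseteq I(B')\subseteq I(B)\cup L(B)$, and the
data of $B'$ follow from one pass through $L(B)$. The boxes of diameter $s$
which list a given particle lie in an annulus of width $3s$, so there are
$O(1/s)$ of them. Since $R+3s/2<\pi$, we may unroll the cylinder around $b$ and
use plane geometry for $B$ and $L(B)$.

\subsection{Bundles: cone sums on a fine grid}
\label{sec:bundles}

Let $B$ have diameter $s>1/N$. Let $k$ be the smallest integer with
$4^k\ge Ns$, and set
\begin{equation}
\delta=2^{-k}s\,,\qquad \epsilon=2(k+1)\delta\,,\qquad
\mbox{so that}\quad N\delta\le\sqrt{Ns}\,.
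\label{delta}
\end{equation}
The $4^k$ sub-boxes of diameter $\delta$ are the {\em cells} of $B$. To compute
a cone sum for every cell we group the particles into {\em bundles}. A bundle
is stored as its 4-momentum, its scalar sum of transverse momenta and a
reference point $z$.

\begin{itemize}
\item[(0)] Set $Q=B$. Take $I(B)$ as the inside set, and make each $i\in L(B)$
a bundle with $z=x_i$.
\item[(1)] Let $q$ and $\sigma$ be the centre and diameter of $Q$. Move the
bundles with $|z-q|<R-\sigma-\epsilon$ to the inside set, by adding their
momenta. Drop those with $|z-q|>R+\sigma+\epsilon$.
\item[(2)] Bin the remaining reference points in polar coordinates around $q$,
with radial width $\delta$ and angular width $\delta/\sigma$. Fuse the bundles
in each bin into one, keeping any one of their reference points.
\item[(3)] If $\sigma>\delta$, give each quarter of $Q$ a copy of the inside
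momentum and of the bundles, and continue with (1) for that quarter. Otherwise
$Q$ is a cell. Call its inside set $A(Q)$, call the particles still in bundles
{\em undecided}, and let $U(Q)$ be the sum of their $p_i$.
\end{itemize}

We first bound the error due to fusion. Let $z$ and $z'$ share a bin, and let
$a\in Q$. Moving $z$ radially by at most $\delta$ changes $|z-a|$ by at most
$\delta$. Rotating $z$ around $q$ has the same effect on $|z-a|$ as rotating
$a$ the opposite way, which moves $a$ by at most
$(\sigma/2)(\delta/\sigma)$. Thus $|z-a|$ and $|z'-a|$ differ by at most
$2\delta$. A particle undergoes at most $k+1$ rounds of fusion on the way to a
cell, and the boxes on the way are nested. So at every stage, if $i$ belongs to
a bundle with reference point $z$,
\begin{equation}
\bigl|\,|x_i-a|-|z-a|\,\bigr|\le\epsilon\qquad\mbox{for all }a\in Q\,.
\end{equation}
The decisions of step (1) are therefore correct for every axis in $Q$. For each
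cell $Q$ and all $a\in Q$ we obtain
\begin{equation}
A(Q)\subseteq C(a)\subseteq A(Q)\cup\{\mbox{undecided particles}\}\,,
\label{sandwich}
\end{equation}
and every undecided particle satisfies
\begin{equation}
\bigl|\,|x_i-q|-R\,\bigr|\le\delta+2\epsilon\le3\epsilon\,.
\label{annulus}
\end{equation}

Next we count operations. After $j$ subdivisions there are $4^j$ sub-boxes,
with $\sigma/\delta=2^{k-j}$. Each has $O(2^{k-j})$ angular bins and
$O(2^{k-j}+k)$ radial bins, and passes on at most one bundle per bin. The total
time is of order
\begin{equation}
|L(B)|+\sum_{j=0}^k4^j\,2^{k-j}\left(2^{k-j}+k\right)
=O\bigl(|L(B)|+Ns\ln N\bigr)\,.
\label{testcost}
\end{equation}

\subsection{The rejection test}

A particle inside the cone at $a$ has $\|u(x_i-a)\|\le\sinh R$. By
Eqs.~(\ref{stable}) and (\ref{sandwich}), a cell which contains a stable axis
must satisfy
\begin{equation}
\min_{a\in Q}\|F_{A(Q)}(a)\|\le U(Q)\sinh R\,.
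\label{test}
\end{equation}
On $Q$, the first component of $F_{A(Q)}$ is a non-increasing function of $y$
alone. The second is a non-increasing function of $\phi$ alone, because
$|\phi_i-\phi|<\pi/2$ for all $i\in A(Q)$. The range of $F_{A(Q)}$ is thus a
rectangle, determined by two opposite corners of $Q$, and Eq.~(\ref{test}) can
be checked in constant time.

We say that $B$ {\em passes} if at least one of its cells satisfies
Eq.~(\ref{test}). A box which does not pass contains no stable axis.

\subsection{The complete algorithm}

The boxes of the first generation with $s\le1/N$ are called {\em final}, and
are solved directly. The circles of radius $R$ around the $m=|L(B)|$ listed
particles cut a final box into vertices, edges and faces. On each such piece
$C(a)$ is constant. Let $J$ be the number of pairs of circles which meet in
$B$. A plane sweep constructs the pieces in a time
\begin{equation}
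O\bigl((1+m+J)\ln(m+2)\bigr)\,,
\label{leafcost}
\end{equation}
and the piece containing any given point can then be found in a time
$O(\ln(m+2))$~\cite{sweep}. The 4-momenta of all pieces are obtained by walking
from piece to piece, adding or subtracting the particles whose circles are
entered or left. We compute the axis of each non-zero momentum and accept it if
it lies in its own piece. This finds exactly the stable axes in $B$, within the
time (\ref{leafcost}).

The full search is as follows.
\begin{itemize}
\item[(0)] Put the boxes of diameter $s_0$ on a stack.
\item[(1)] Take a box from the stack. Stop if there is none.
\item[(2)] If the box is final, solve it directly, record its stable cones and
go to (1). (Points on a common boundary are assigned to one box by a fixed
rule.)
\item[(3)] Otherwise apply the rejection test. If the box passes, put its four
quarters on the stack. Go to (1).
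\end{itemize}
No box containing a stable axis is ever rejected, so the output is exact for
every event.

\section{Arbitrary events}
\label{sec:worst}

There are $O(1/s^2)$ boxes of diameter $s$, and their lists have total length
$O(N/s)$. By Eq.~(\ref{testcost}), testing all of them takes a time
$O(N\ln N/s)$. The sum over generations is geometric and gives $O(N^2\ln N)$.
Two circles meet in at most two points, each of which lies in at most four
final boxes. The sum of $1+m+J$ over all final boxes is therefore $O(N^2)$, and
they also take a time $O(N^2\ln N)$.

To see that a quadratic time cannot be avoided, let $N=2n+1$. Place a particle
with $p_T=1$ at the origin. For small $\eta>0$ and $l=1,\dots,n$, add two
families of particles,
\begin{equation}
x=\bigl(R+(l-\tfrac12)\eta,\,0\bigr),\;\;p_T=\frac{\eta}{\sinh R}\,;\qquad
x=\bigl(0,\,R+(l-\tfrac12)\eta\bigr),\;\;p_T=\frac{\eta}{\sin R}\,.
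\end{equation}
Take the central particle together with the first $j$ members of the first
family and the first $j'$ members of the second. For $\eta\to0$ at fixed $n$,
the axis of this set is $(j\eta,j'\eta)+O(\eta^2)$. Its distance from member
$l$ of the first family is $R+(l-j-\tfrac12)\eta+O(\eta^2)$, which is less than
$R$ exactly when $l\le j$. The same holds for the second family with $j'$. All
$(n+1)^2$ sets with $0\le j,j'\le n$ are therefore stable. This completes the
proof of (A).

\section{Events with a soft background}
\label{sec:mean}

We may assume that $N$ is large and that $M\ge N/2$, since otherwise
Eq.~(\ref{main}) follows from (A). We measure momenta in units of the soft
median. All soft particles then have $p_i\le\Lambda$, and at least $M/2$ of
them have $p_i\ge1$.

Write the soft part of the cone sum as a mean plus a fluctuation,
\begin{equation}
\sum_{{\rm soft}\;i\in C(a)}p_i\,u(x_i-a)=W g(a)+Z(a)\,,\qquad
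g(a)=\int_{|x-a|<R}d^2x\,\rho(x)\,u(x-a)\,,
\label{split}
\end{equation}
where $W=\sum_{\rm soft}p_i\le\Lambda N$, and $\rho=0$ outside $\Omega$. Two
cones whose axes are a distance $d$ apart differ by an area $O(d)$. Since
$\rho$ is bounded, it follows that $\|g(a)-g(a')\|=O(|a-a'|)$.

We call a box {\em clean} if its list contains no hard particle. All cones with
axis in a clean box contain the same set $S$ of hard particles, and the mean of
the cone sum there is
\begin{equation}
\mu_S(a)=F_S(a)+Wg(a)\,.
\end{equation}
Only $O(H/s)$ boxes of diameter $s$ are not clean. Which boxes are clean, and
their functions $\mu_S$, do not depend on the soft positions.

\subsection{Upper bounds on the fluctuations}

For a constant $K$, set
\begin{equation}
t=K\Lambda\sqrt{Ns}\,\ln N\,,\qquad T=K\Lambda\sqrt N\,\ln N\,.
\label{tT}
\end{equation}
Note that $t\le T$, because $s<1$. We call an event {\em regular} if the
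following conditions hold for all boxes, whether or not the search reaches
them. In (i)--(iii), $B$ is any box with $s>1/N$, $b$ is its centre and $q$ is
the centre of any of its cells.
\begin{itemize}
\item[(i)] At most $t/\Lambda$ soft particles lie in the annulus
(\ref{annulus}).
\item[(ii)] $\|Z(q)-Z(b)\|\le t$ and $\|Z(b)\|\le T$.
\item[(iii)] $L(B)$ contains at most $KNs\ln N$ soft particles.
\item[(iv)] The list of each final box contains at most $K\ln N/\ln\ln N$ soft
particles.
\end{itemize}

The counts in (i), (iii) and (iv) are binomial. Their means are
$O(N\epsilon)=O(\sqrt{Ns}\ln N)$, $O(Ns)$ and $O(1)$, respectively. A binomial
variable of mean $\nu$ reaches a value $r\ge\nu$ with probability at most
$(e\nu/r)^r$.

Each component of $Z(q)-Z(b)$ is a sum of $M$ independent centred terms of size
$O(\Lambda)$. Each term has variance $O(\Lambda^2s)$, because a particle lies
in just one of the two cones with probability $O(s)$, and otherwise contributes
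$O(\Lambda s)$. By Bernstein's inequality the modulus of the sum exceeds $t$
with probability at most
$2\exp[-{\rm const}\cdot t^2/(\Lambda^2Ns+\Lambda t)]$. The same bound with
$s$ replaced by 1 and $t$ by $T$ applies to $Z(b)$.

For large enough $K$, each condition thus fails with probability at most
$N^{-4}$. There are $O(N^2)$ boxes and cells in all, so an event is irregular
with probability $O(N^{-2})$. By (A), irregular events contribute only
$O(\ln N)$ to the mean time.

\subsection{The fluctuation is not concentrated}

We next show that, for any $b\in\Omega$ and any fixed rectangle ${\cal R}$ in
the plane,
\begin{equation}
{\rm Prob}\,[\,Z(b)\in{\cal R}\,]\le
\frac{8\,{\rm area}({\cal R})}{\theta\lambda^2M}+e^{-\theta M/16}\,,\qquad
\lambda=\sin\frac R2\,,\quad\theta=\frac{\rho_-\lambda^2}{\cosh R}\,.
\label{smallball}
\end{equation}
The part of the cone at $b$ which lies in $\Omega$ contains a square of side
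$R/2$ with a corner at $b$. The map $x\mapsto u(x-b)$ has Jacobian at most
$\cosh R$, and the image of this square contains a square of side $\lambda$.
The contribution of soft particle $i$ to Eq.~(\ref{split}), divided by $p_i$,
can therefore be generated by tossing a coin. With probability $\theta$ it is
uniform on the latter square, and otherwise it follows some other distribution.

Let $r$ be the number of particles with $p_i\ge1$ for which the coin selects
the uniform distribution. Its mean is at least $\theta M/2$. By Chernoff's
bound, $r\ge\theta M/4$ except with probability $e^{-\theta M/16}$. Now fix the
coins and the contributions of all other particles. The two components of
$Z(b)$ become independent. Each is a constant plus a sum of $r$ independent
uniform variables of widths $p_i\lambda\ge\lambda$. By Ball's cube slicing
theorem~\cite{Ball}, a sum of independent uniform variables of widths
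$\lambda_i$ has density at most $(2/\sum_i\lambda_i^2)^{1/2}$. The conditional
density of $Z(b)$ is thus at most $2/(\lambda^2r)$, which gives
Eq.~(\ref{smallball}).

\subsection{The probability that a clean box passes}

Suppose that the event is regular and that a clean box $B$ passes. Then some
cell $Q$, with centre $q$, contains a point $a$ where
$\|F_{A(Q)}(a)\|\le U(Q)\sinh R$. All undecided particles are soft, so
$U(Q)\le t$ by (i). Write $A(Q)=S\cup A'$, where $A'$ is the soft part.
Equations~(\ref{delta}) and (\ref{sandwich}) give
\begin{align}
\|F_{A'}(a)-F_{A'}(q)\|+W\|g(a)-g(q)\|&=O(\Lambda N\delta)=O(t)\,,\nonumber\\
\|F_{A'}(q)-Wg(q)-Z(q)\|&\le U(Q)\sinh R=O(t)\,.
\end{align}
Together with (ii) these imply, for a constant $K'$,
\begin{equation}
\|\mu_S(a)+Z(b)\|\le K't\,,\qquad\|Z(b)\|\le T\,.
\label{near}
\end{equation}

The point $a$ is random, but it lies in $B$. For $\alpha=1,2$, let
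$\omega_\alpha(B)\le2T$ be the length of the interval
$\mu_{S,\alpha}(B)\cap[-T,T]$, or zero if this set is empty. Replacing
$\mu_{S,\alpha}(a)$ by the nearest point of $[-T,T]$ does not increase its
distance from $-Z_\alpha(b)$. As $a$ runs over $B$, this nearest point covers
an interval of length $\omega_\alpha(B)$. So Eq.~(\ref{near}) confines $Z(b)$
to a non-random rectangle of area
\begin{equation}
(\omega_1+2K't)(\omega_2+2K't)=O\bigl(T(\omega_1+\omega_2)+t^2\bigr)\,.
\label{area}
\end{equation}
From Eq.~(\ref{smallball}) and $M\ge N/2$ we obtain
\begin{equation}
{\rm Prob}\,[\,\mbox{regular, and $B$ passes}\,]\le
O\!\left(\frac{T\,[\omega_1(B)+\omega_2(B)]+t^2}{N}\right)+e^{-\theta N/32}\,.
\label{pass}
\end{equation}

\subsection{The sum over boxes}

The function $\mu_S$ can be steep, because the hard momenta are arbitrary and
$\rho$ need not be flat. What controls the sum of the $\omega_\alpha$ is that
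$\mu_S$ cannot oscillate often. Cut $\Omega$ open along a line
$\phi={\rm const}$ of the initial tiling. We need the following property.
\begin{quote}
There is a number $\kappa$, depending only on $R$, $Y$ and $\rho$, such that
every level set $\{a\in\Omega:\mu_{S,\alpha}(a)=c\}$ has at most $\kappa$
connected components, and so has its intersection with any line of constant $y$
or $\phi$.
\end{quote}

For a flat background this is elementary. In that case $g_2=0$, and $g_1$
depends only on $y$. Its derivative is $-h(Y-y)-h(Y+y)\le0$, where
$h(v)=2\rho\sqrt{R^2-v^2}\,\sinh v$ for $0\le v\le R$ and $h(v)=0$ for $v>R$.
Thus $\mu_{S,1}$ is a monotonic function of $y$, and $\mu_{S,2}$ is a sinusoid
in $\phi$.

For a general $\rho$ we use two published theorems. The integrand in
Eq.~(\ref{split}), including the step function of the cone, is built from
analytic functions on compact rectangles and polynomial inequalities. It is
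therefore globally subanalytic in $(x,a)$. The first theorem states that a
parametric integral of such a function is a polynomial in globally subanalytic
functions and their logarithms~\cite{CLR}. Hence $g$ is definable in the
structure ${\mathbb R}_{\rm an,exp}$. The second states that this structure is
o-minimal, which implies that the sets in any definable family have a uniformly
bounded number of connected components~\cite{vdD}. By Eq.~(\ref{F}), our sets
form such families, with parameters $(E,P_x,P_y,P_z)/W$, $c/W$ and the position
of the line. This proves the property.

Now fix $s$. By the definition of $\omega_\alpha$,
\begin{equation}
\sum_{B\;{\rm clean}}\omega_\alpha(B)=\int_{-T}^{T}dc\;n_\alpha(c)\,,
\label{indicatrix}
\end{equation}
where $n_\alpha(c)$ is the number of clean boxes in which the corresponding
$\mu_{S,\alpha}$ takes the value $c$. Call a maximal string of consecutive
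clean boxes in a row or column a {\em run}. There are $O(1/s)$ rows and
columns, and each box which is not clean adds at most two runs. The number of
runs is therefore $O((1+H)/s)$. Adjacent clean boxes share points, so $S$ is
constant along a run.

We may omit the countably many values of $c$ for which some $\mu_{S,\alpha}$
equals $c$ on a segment of a grid line. Each of the two lines bounding a run
lengthwise then meets the level set in at most $\kappa$ points, and each point
belongs to at most two boxes of the run. Every side of a clean box lies on such
a line, either for its row or for its column. Hence the boxes whose boundary
meets the level set number at most $4\kappa$ per run. Any other box which meets
the level set contains a whole component of it, and there are at most $\kappa$
such boxes per run. Thus $n_\alpha(c)=O((1+H)/s)$, and the sum
(\ref{indicatrix}) is $O(T(1+H)/s)$.

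Let ${\cal N}(s)$ be the number of boxes of diameter $s$ which pass, set to
zero for irregular events. We sum Eq.~(\ref{pass}) over the $O(1/s^2)$ clean
boxes and count all the other boxes as passing. The exponential terms add up to
$O(1)$. With Eq.~(\ref{tT}) we find
\begin{equation}
\langle{\cal N}(s)\rangle
=O\!\left(1+\frac Hs+\frac{T^2(1+H)}{Ns}+\frac{t^2}{Ns^2}\right)
=O\!\left(\frac{\Lambda^2(1+H)\ln^2N}{s}\right).
\label{survivors}
\end{equation}

\subsection{The total time}

Apart from the initial boxes, the search reaches at most $4{\cal N}(2s)$ boxes
of diameter $s$ in a regular event.

Consider first the boxes with $s>1/N$. By Eq.~(\ref{testcost}) and (iii),
testing such a box and preparing its quarters takes a time $O(Ns\ln N)$, plus a
constant for each hard particle in its list. The hard entries add up to
$O(H/s)$. By Eq.~(\ref{survivors}), each generation takes a mean time
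$O(\Lambda^2(1+H)N\ln^3N)$, and there are $O(\ln N)$ generations.

The mean number of final boxes reached is $O(\Lambda^2(1+H)N\ln^2N)$. By
Eq.~(\ref{leafcost}) and (iv), each clean one takes a time $O(\ln^2N)$.

There remain the $O(HN)$ final boxes which are not clean. Hard particles
contribute $O(HN)$ to the sum of their $m$. Pairs of circles with a hard member
contribute $O(HN)$ to the sum of their $J$. The soft particles contribute
$O(\ln^2N)$ to $m+J$ in each box. These boxes therefore take a time
$O(HN\ln^3N)$. Adding the three contributions proves (B).

\section{The $k_T$ algorithm}
\label{sec:kt}

The other algorithm of Ref.~\cite{LH} repeatedly selects the smallest of
$d_i=w_i$ and $d_{ij}=\min(w_i,w_j)|x_i-x_j|^2/D^2$, where $w_i$ is the squared
transverse energy. The anti-$k_T$ algorithm has the same form with
$w_i=p_i^{-2}$. The Voronoi method takes an expected time of order $N\ln N$ for
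the former~\cite{FastJet} and $N^{3/2}$ for the latter~\cite{antikt}. We note
that a bound $O(N\ln^4N)$ holds for {\em every} event and any positive weights.
This is a direct application of a data structure due to Chan~\cite{Chan}. It
maintains up to $O(N)$ affine functions on the plane under insertions and
deletions, and returns the lowest one at any given point, in an amortized time
$O(\ln^4N)$ per operation.

Let $r_i$ be the distance from protojet $i$ to its nearest neighbour. As
observed in Ref.~\cite{FastJet}, the smallest $d_{ij}$ equals the smallest
$w_ir_i^2/D^2$. We keep these numbers and the $d_i$ in a heap. We also keep two
of Chan's structures, for the affine functions $f_i(x)=|x-x_i|^2-|x|^2$ and
$f_i(x)-r_i^2$, with copies of each protojet at $\phi_i\pm2\pi$. Coincident
protojets have $d_{ij}=0$ and are merged at once, and the last three protojets
are treated directly.

The first structure, with $i$ temporarily deleted, gives the nearest neighbour
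of $i$. The second, evaluated at a new protojet $z$, gives a protojet with
$|z-x_i|<r_i$ if there is one. We update that $r_i$ and repeat the query. Two
protojets with the same nearest neighbour subtend an angle of at least
$60^\circ$ there, so each protojet is the nearest neighbour of at most six
others. Removing or inserting a protojet thus requires $O(1)$ queries and
updates. There are $O(N)$ removals and insertions, and the bound follows.

\section{Conclusions}

All stable cones of an event with a few hard particles and a soft background
can be found exactly in almost linear mean time. The cones are the same as
those of the Les Houches seedless algorithm and of the first pass of SISCone,
so their infrared and collinear properties are unchanged. The event model
affects only the running time. Some restriction on the events is necessary,
since the number of stable cones can be quadratic in $N$.

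The result has two limitations. First, it concerns the search for protojets,
each of which is delivered as an axis and a 4-momentum. The axis determines the
constituents, but writing out all of them can take a quadratic time. We have
not accelerated the split/merge step, nor analysed further passes over the
particles left outside all cones. We therefore do not claim an almost linear
time for the complete cone algorithm. Second, the bounds are asymptotic and
assume exact arithmetic. The method has not been implemented, and the
multiplicity at which it overtakes existing codes is not known.

\end{document}
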